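\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{The Exact Price of Matching Selfish Vertices\\[6pt]
\large or: What changes when schools and rooms get bigger?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Emek, Langner and Wattenhofer proved that $\alpha$-stable perfect matchings in $2n$-vertex metric graphs have price of stability $\Theta(n^{\log(1+1/(2\alpha))})$. We give the exact value for all $n$ and $\alpha$, and prove that it is unchanged in markets with $n$ schools, arbitrary capacities and any number of students. We also determine the exact $\alpha$-price of anarchy. Finally, we prove that the same asymptotic price of stability, with absolute constants, holds when players form $n$ groups of any common size $k$ and pay, for example, the diameter or the tour length of their group.
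\end{abstract}

\noindent\textbf{Keywords:} $\alpha$-stability, price of stability, price of anarchy, metric costs, capacitated matching, coalition formation.

\section{Introduction}

An assignment of people to partners lasts only if no two of them would rather be with each other. The cost of this requirement is measured by the \emph{price of anarchy} (PoA) and the \emph{price of stability} (PoS), which compare the worst and the best stable outcome with an optimal one. Emek, Langner and Wattenhofer~\cite{ELW} studied these prices for $2n$ players in a metric space, each of whom wants a nearby partner. Call a perfect matching \emph{$\alpha$-stable} if no two players can both gain a factor of more than $\alpha\ge1$ by pairing up. Their main theorem says that the PoS of $\alpha$-stable matchings is $\Theta(n^{\log(1+1/(2\alpha))})$.\footnote{Logarithms are binary. The constants hidden in $O(\cdot)$ and $\Theta(\cdot)$ are absolute.}

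Markets ruled by distance often consist of more than couples. Consider a city with ten schools and ten thousand students. The theorem can be applied by splitting every school into seats, but its bound then grows with the number of students, and it does not cover spare seats. Nor does it say anything about travellers who share vans. Does the trade-off between stability and cost deteriorate in these settings?

We show that it does not. For $\tau>0$ and $h=\lceil\log n\rceil$, let
\[
\eta_\tau(n)=\frac{(2+\tau)^h}{2^h+\tau(2^h-n)} .
\]
For two-sided markets with $n$ vertices on the smaller side and arbitrary capacities, the $\alpha$-PoS is \emph{exactly} $2\eta_{1/\alpha}(n)-1$, and a strongly polynomial algorithm achieves this ratio (Theorem~\ref{thm:pos}). The $\alpha$-PoA is exactly $2\eta_\alpha(n)-1$ without spare seats and $(1+\alpha)\eta_\alpha(n)-1$ with them (Theorem~\ref{thm:poa}). For partitions into $n$ groups of size $k$, over all monotone group costs obeying the triangle inequality for sets, the $\alpha$-PoS is $\Theta(n^{\log(1+1/(2\alpha))})$, uniformly in $k$ and $\alpha$ (Theorem~\ref{thm:groups}). In particular, $\alpha=\log n$ gives a constant PoS for every group size. Each of the two PoS theorems contains the main theorem of~\cite{ELW}. For groups with $k\ge3$ we determine neither the exact constant nor an efficient algorithm.

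\paragraph{Related work.}
Stable matchings go back to Gale and Shapley~\cite{GS}, and $\alpha$-stability in geometric instances to Arkin et al.~\cite{Arkin}. For $\alpha=1$ and unit capacities, stable matchings are the outputs of the closest-pair heuristic, whose worst case was found by Reingold and Tarjan~\cite{RT}. Our PoA proof extends their method of cutting alternating cycles at heavy edges. All our lower bounds use their line graphs with a modified gap ratio, as in~\cite{ELW}; we claim no novelty for the resulting lower-bound exponents.

The closest work is~\cite{ELW} and its conference version~\cite{ELW15}. From it we take the idea of repairing an optimum while scanning edges by increasing weight. The quantity $\eta_{1/\alpha}(n)$ appears there as the largest ``effect'' of a flip tree. For perfect matchings, the upper bound of Theorem~\ref{thm:pos} can be read off from that analysis, although it is stated there only asymptotically. With capacities, however, a flip tree may have a leaf for every student, and with larger groups a deviation may break up $k$ groups at once. Overcoming these two obstacles is our main contribution.

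Approximate stability under welfare \emph{maximization} was studied by Anshelevich, Das and Naamad~\cite{ADN} and recently by Fernandez Abad, Klumper and Sch\"afer~\cite{FKS}. Echenique, Root and Sandomirskiy~\cite{ERS} relate stability in spatial markets, including school choice, to optimal transport. These welfare guarantees do not bound the ratio of costs. Chau and Elbassioni~\cite{CE} bound the inefficiency of stable cost-sharing coalitions of size at most $k$, where players may stay alone. Our group costs are the \emph{diversities} of Bryant and Tupper~\cite{BT}, with zero values allowed. Relaxing a partition to connected sets whose sizes are multiples of $k$ is an idea used by Goemans and Williamson~\cite{GW}.

\section{Setting and Preliminaries}

A complete or complete bipartite graph with positive edge weights $w$ is \emph{metric} if no edge is longer than a path between its endpoints. The length of a path $Q$ is written $|Q|$.

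\begin{definition}[Instances]
A \emph{market} is a metric complete bipartite graph with sides $U,W$ and positive integer capacities $b$ satisfying $b(U)\le b(W)$. Its \emph{size} is $n=\min\{|U|,|W|\}$. It is \emph{balanced} if $b(U)=b(W)$. An \emph{assignment} $x$ is a multiset of edges in which every $u\in U$ has degree $b(u)$ and every $v\in W$ has degree at most $b(v)$.

A \emph{roommates instance} of size $n$ is a metric complete graph on $2n$ vertices with $b\equiv1$. Its assignments are the perfect matchings.
\end{definition}

The cost $c(x)$ is the total weight of $x$, and $x^*$ denotes an assignment of minimum cost.

\begin{definition}[$\alpha$-Stability]
Let $r(v)$ be the largest weight of an edge of $x$ at $v$, or $\infty$ if $v$ has degree less than $b(v)$. For $\alpha\ge1$, the assignment $x$ is \emph{$\alpha$-stable} if $\min\{r(u),r(v)\}\le\alpha w(u,v)$ for every edge $(u,v)$.
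\end{definition}

For perfect matchings this is the notion of~\cite{ELW}. The \emph{$\alpha$-PoA} of a class of instances is the supremum over the class of the largest ratio $c(x)/c(x^*)$ with $x$ $\alpha$-stable. The \emph{$\alpha$-PoS} is defined in the same way with the smallest ratio.

Note that $1/\eta_\tau$ interpolates the convex function $n^{-\log(1+\tau/2)}$ linearly between powers of two. Hence
\begin{equation}\label{eq:eta}
(1+\tau/2)^{\lfloor\log n\rfloor}\le\eta_\tau(n)\le n^{\log(1+\tau/2)} .
\end{equation}

We consider paths that alternate between \emph{base edges}, which will come from $x^*$, and \emph{links}. Let $\Lambda(Q)$ be the total weight of the base edges of $Q$. The following notion is a path version of flip trees, named after Newhouse's thickness of Cantor sets~\cite{New}.

\begin{definition}[Thick Path]
A path is \emph{$\tau$-thick} if it is a single base edge, or if it consists of two $\tau$-thick paths $Q_1,Q_2$ joined by a link of weight at most $\tau\min\{|Q_1|,|Q_2|\}$.
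\end{definition}

\begin{lemma}\label{lem:thick}
A $\tau$-thick path $Q$ with at most $n$ base edges satisfies $|Q|\le\eta_\tau(n)\Lambda(Q)$.
\end{lemma}
\begin{proof}
Scale so that $|Q|=1$. Put $\lambda=2+\tau$, $s=\tau\lambda^{-h}$ and
\[
\varphi(z)=\min_{j=0,1,\dots}\big((2/\lambda)^jz+2^js\big).
\]
This function is concave and increasing. Taking $j=0$ gives $\varphi(z)\le z+s$, and shifting $j$ by one gives $\varphi(\lambda z)\le2\varphi(z)$. So for $z\le z'$,
\begin{equation}\label{eq:concave}
\varphi(z'+z+\tau z)-\varphi(z')\le\varphi(\lambda z)-\varphi(z)\le\varphi(z).
\end{equation}
Induction on the structure of $Q$ yields $\varphi(1)\le\Lambda(Q)+ns$. At $z=1$, term $j+1$ minus term $j$ equals $2^j(s-\tau\lambda^{-j-1})$, so the minimum is attained at $j=h$. Therefore $\Lambda(Q)\ge(2/\lambda)^h+(2^h-n)s=1/\eta_\tau(n)$.
\end{proof}

\begin{definition}[Reingold--Tarjan Line]
Start with $[0,1]$ and repeat $n-1$ times: take a longest interval, of length $(2+\tau)a$ say, and remove from its middle an open \emph{gap} of length $\tau a$. The $2n$ endpoints of the remaining intervals form the roommates instance $H_\tau(n)$. Putting left endpoints in $U$ and right endpoints in $W$ makes it a balanced market with unit capacities. Let $x^\circ$ match the two ends of every gap, and match $0$ with $1$.
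\end{definition}

There remain $2^h-n$ intervals of length $(2+\tau)^{1-h}$ and $2n-2^h$ of length $(2+\tau)^{-h}$. Their total length is $1/\eta_\tau(n)$. Also, the gaps later cut from the two intervals next to a gap are shorter than that gap. This gives the following.

\begin{observation}\label{obs:line}
In $H_\tau(n)$ we have $c(x^*)\le1/\eta_\tau(n)$ and $c(x^\circ)=2-1/\eta_\tau(n)$. A vertex at distance less than $a$ from a gap of length $\tau a$ is an end of that gap or of a shorter one.
\end{observation}

\section{Price of Anarchy}

This section determines how bad an $\alpha$-stable assignment can be.

\begin{theorem}\label{thm:poa}
Let $n\ge1$ and $\alpha\ge1$. The $\alpha$-PoA is $2\eta_\alpha(n)-1$ for roommates instances of size $n$ and for balanced markets of size $n$. For all markets of size $n$ it is $(1+\alpha)\eta_\alpha(n)-1$.
\end{theorem}

Fix an $\alpha$-stable $x$ and cancel the edges it shares with $x^*$. The remaining edges of $x^*$ are the base edges, and those of $x$ are the links.

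\begin{lemma}\label{lem:stablethick}
Let $Q$ be a simple alternating path from $u$ to $v$ that begins and ends with base edges. If no link of $Q$ is heavier than $\min\{r(u),r(v)\}$, then $Q$ is $\alpha$-thick.
\end{lemma}
\begin{proof}
We use induction on the number of links. Cut $Q$ at a heaviest link $g=(v',u')$ into a path $Q_1$ from $u$ to $v'$ and a path $Q_2$ from $u'$ to $v$. All four ends have $r\ge w(g)$, so $Q_1$ and $Q_2$ are $\alpha$-thick. Stability gives $w(g)\le\alpha w(u,v')\le\alpha|Q_1|$, and likewise for $Q_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poa}]
Write $\eta=\eta_\alpha(n)$. In a market, direct base edges from $U$ to $W$ and links from $W$ to $U$. Flow decomposition splits these edges into simple alternating cycles and simple alternating paths, where each path starts in $W$ and ends at some $z\in W$ with $r(z)=\infty$. In balanced markets and roommates instances there are only cycles. Each cycle or path has at most $n$ base edges.

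Deleting a heaviest link $g$ from a cycle leaves an $\alpha$-thick path $Q$, and $w(g)\le|Q|$. The links of the cycle thus cost at most $2|Q|-\Lambda(Q)\le(2\eta-1)\Lambda(Q)$.

In a path, let $g$ be a heaviest link and $Q$ the part after it. Both ends of $Q$ have $r\ge w(g)$. So $Q$ is $\alpha$-thick, and $w(g)\le\alpha|Q|$ by stability. Hence $g$ and the links of $Q$ cost at most $((1+\alpha)\eta-1)\Lambda(Q)$. The part before $g$ ends at a vertex with $r\ge w(g)$, so we can repeat the argument on it. This proves the upper bounds.

For the lower bounds, we check that $x^\circ$ is $\alpha$-stable in $H_\alpha(n)$. If $(u,v)\notin x^\circ$ and $r(u)\le r(v)$, then $u$ is an end of a gap, and $v$ is not an end of that gap or of a shorter one. Observation~\ref{obs:line} gives $w(u,v)\ge r(u)/\alpha$, and it gives a ratio of at least $2\eta-1$.

Now add a unit-capacity vertex of $W$ at $-\alpha$, match it with $0$, and leave $1$ unmatched. The same check applies, except to the edge $(0,1)$, which satisfies the stability inequality with equality. The cost is $1+\alpha-1/\eta$, so the ratio is at least $(1+\alpha)\eta-1$.
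\end{proof}

\section{\boldmath$\alpha$-Price of Stability}

Unlike the worst stable assignment, the best one is not hurt even by spare seats.

\begin{theorem}\label{thm:pos}
For all $n\ge1$ and $\alpha\ge1$, the $\alpha$-PoS of markets of size $n$ equals
\[
2\eta_{1/\alpha}(n)-1 .
\]
The same holds for balanced markets with unit capacities and for roommates instances. An $\alpha$-stable assignment within this ratio can be computed in strongly polynomial time.
\end{theorem}

By~\eqref{eq:eta}, this value is at most $2n^{\log(1+1/(2\alpha))}-1$, with equality when $n$ is a power of two. For $\alpha\ge\log n$ it is $1+\Theta((\log n)/\alpha)$.

The algorithm records its changes to $x^*$ as a flow, and keeps \emph{all} paths of this flow between unfilled vertices thick. We may then decompose the flow into simple paths and cycles, whose numbers of base edges are bounded by $n$ whatever the capacities.

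\subsection{A Flow Algorithm for $\alpha$-Stable Assignments}

We maintain a partial assignment $x$, initially empty, and remaining capacities $p$, initially $b$. A vertex is \emph{free} if $p>0$. We also maintain a flow $f$. Initially each base arc $u\to v$, with $u\in U$ and $v\in W$, carries the multiplicity of $(u,v)$ in $x^*$. An extra source $o$ sends to each $v\in W$ the capacity that $x^*$ leaves unused there.

A \emph{live path} is a simple directed path of arcs with positive flow, from $o$ or a free vertex of $U$ to a free vertex of $W$. Scan the edges $(u,v)\in U\times W$ in nondecreasing order of $t=w(u,v)$, and perform two steps for each.
\begin{enumerate}
\item While there is a live path $Q$ from some $u'\in U$ to some $v'$ with $|Q|\le\alpha t$, \emph{close} it. That is, let $\varepsilon$ be the minimum of $p(u')$, $p(v')$ and the flows on $Q$, subtract $\varepsilon$ from all of these, and add $\varepsilon$ copies of $(u',v')$ to $x$.
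\item Let $\varepsilon=\min\{p(u),p(v)\}$. Subtract $\varepsilon$ from $p(u)$ and $p(v)$, add $\varepsilon$ copies of $(u,v)$ to $x$, and put flow $\varepsilon$ on a new link $v\to u$.
\end{enumerate}
Throughout, the net outflow of each $u\in U$ is $p(u)$, and the net inflow of each $v\in W$ is $p(v)$.

\begin{lemma}\label{lem:valid}
The algorithm returns an $\alpha$-stable assignment in strongly polynomial time.
\end{lemma}
\begin{proof}
After $(u,v)$ is scanned, one of $u,v$ is not free, and by the metric property all edges chosen so far weigh at most $\alpha w(u,v)$. This proves stability. If a vertex of $U$ were free at the end, no vertex of $W$ would be, contradicting $p(W)-p(U)=b(W)-b(U)\ge0$.

Each closing permanently exhausts a vertex or an arc. So after computing $x^*$ we need only $O(|U||W|)$ shortest-path computations.
\end{proof}

\subsection{Cost Analysis}

A \emph{piece} is a simple $(1/\alpha)$-thick path $Q$ together with an edge $g$ such that $w(g)\le|Q|$. By Lemma~\ref{lem:thick}, $g$ and the links of $Q$ together cost at most
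\begin{equation}\label{eq:piece}
2|Q|-\Lambda(Q)\le\big(2\eta_{1/\alpha}(n)-1\big)\Lambda(Q).
\end{equation}

\begin{lemma}\label{lem:flow}
At all times:
(a) every live path starting in $U$ is $(1/\alpha)$-thick;
(b) every live path starting at $o$ consists of its first arc and zero or more pieces;
(c) every simple directed cycle with positive flow is a piece.
In (b) and (c), the extra edge of each piece is a link.
\end{lemma}
\begin{proof}
Initially live paths are single arcs and there are no cycles. Step~1 creates no live paths or cycles, and any created by Step~2 must use the new link $g=(v\to u)$.

A new live path has the form $Q_1gQ_2$, where $Q_1$ and $Q_2$ were live just before Step~2. Since Step~1 had finished, $|Q_2|>\alpha t$. If $Q_1$ starts in $U$, then also $|Q_1|>\alpha t$, which gives (a). If it starts at $o$, then $(Q_2,g)$ is one more piece, which gives (b). A new cycle consists of $g$ and a previously live path from $u$ to $v$, which gives (c).
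\end{proof}

Each unit of flow removed in Step~1 forms a piece with the edge $(u',v')$. At the end the only source of $f$ is $o$, so $f$ decomposes into simple cycles and live paths from $o$, and these split into pieces too. Counted with multiplicity, the base edges of all these pieces make up $x^*$, and their other edges make up $x$. Summing~\eqref{eq:piece} proves the upper bound for markets.

In a roommates instance, maintain vertex-disjoint paths, initially the edges of $x^*$, whose ends are the unmatched vertices. When scanning $(u,v)$, first close every path of length at most $\alpha w(u,v)$ by matching its ends. Then match $u$ with $v$ if both are still unmatched. This either closes a path or joins two paths into a $(1/\alpha)$-thick one. Every path is eventually closed and becomes a piece, so~\eqref{eq:piece} applies. Stability follows as in Lemma~\ref{lem:valid}.

\subsection{Lower Bound}\label{sec:lower}

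Let $\tau<1/\alpha$ and let $x$ be $\alpha$-stable in $H_\tau(n)$. Consider a shortest gap whose ends are not matched to each other, and let $\tau a$ be its length. By Observation~\ref{obs:line}, both ends have $r\ge a>\alpha\tau a$, contradicting stability. Hence $x=x^\circ$, and the ratio is at least $2\eta_\tau(n)-1$. Letting $\tau\to1/\alpha$ completes the proof of Theorem~\ref{thm:pos}.

\section{\boldmath$\alpha$-Price of Stability for Larger Groups}

Let $V$ be a set of $kn$ players, $k\ge2$. A \emph{group cost} is a monotone function $\delta:2^V\to\mathbb R_{\ge0}$ that vanishes on singletons and satisfies
\[
\delta(S\cup S')\le\delta(S)+\delta(S')\qquad\text{whenever }S\cap S'\ne\emptyset .
\]
Examples are the diameter, the Steiner tree length and the shortest tour length in a metric space. A \emph{group} is a set of $k$ players. In a partition $M$ of $V$ into groups, player $v$ pays the cost $\delta(M(v))$ of her group, and $c(M)=\sum_{S\in M}\delta(S)$. The partition is \emph{$\alpha$-stable} if no group $S$ satisfies $\alpha\delta(S)<\delta(M(v))$ for all $v\in S$. For $k=2$ this is the roommates setting.

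\begin{theorem}\label{thm:groups}
There is an absolute constant $C$ such that for all $k\ge2$, $n\ge1$, $\alpha\ge1$ and every group cost, some $\alpha$-stable partition costs at most $Cn^{\log(1+1/(2\alpha))}$ times the optimum. For every $k$, no factor smaller than $2\eta_{1/\alpha}(n)-1$ is possible, even for the diameter on the real line.
\end{theorem}

Let $M^*$ be an optimal partition. If $c(M^*)=0$, it is stable. Otherwise scale so that $c(M^*)=n$. Let $N(t)$ count the groups of $M^*$ of cost greater than $t$, so that $\int_0^\infty N(t)\,dt=n$. Put
\[
\lambda=2+1/\alpha,\qquad\beta=\log\lambda,\qquad\gamma=1/\beta .
\]
We must construct an $\alpha$-stable partition of cost $O(n^\beta)$. We use the elementary bounds
\begin{equation}\label{eq:const}
\log(3/2)\le\alpha(\beta-1)\le1,\qquad\alpha(1-\gamma)\ge1/3,\qquad\alpha^{1-\gamma}\le\alpha^{1/\alpha}\le2 .
\end{equation}

\subsection{Forming the Groups}

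Groups are formed irrevocably while a clock $t$ runs upwards from $t_0=1/\alpha$. Players not yet placed are \emph{free}. An expensive optimal group may lose its members to $k$ different groups, and we cannot afford to connect all of these at once. We therefore let it lend its members, and settle the debts only when the clock reaches its cost.

A \emph{frame} is a nonempty family of nonempty subsets of $V$ with connected intersection graph. Its \emph{weight} is the sum of their costs. Any set covered by a frame costs at most the weight of the frame.

\begin{definition}[State]
A state consists of \emph{parts}, each of which is a \emph{cluster} or a \emph{pool}. A part $Z$ has a frame of weight $\psi(Z)$ and \emph{holds} $a(Z)$ free players covered by that frame. Every free player is held by exactly one part, though frames may overlap. The frame of a pool contains a group of $M^*$, its \emph{seed}. Apart from the seeds of pools, all sets in frames cost at most $t$.

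A cluster $Z$ owes each pool $Y$ an integer \emph{debt} $d(Z,Y)\ge0$, and we write $d(Z)=\sum_Yd(Z,Y)$. If $d(Z,Y)>0$, then $Y$ is a \emph{creditor} of $Z$. Such a debt has a \emph{port}, which is a point covered by the frame of $Z$, and a \emph{connector}, which is a set of cost at most $t$ that contains the port and meets a set in the frame of $Y$. For all clusters $Z$ and pools $Y$ we require
\begin{equation}\label{eq:inv}
a(Z)\equiv d(Z)\pmod k,\qquad a(Y)+\sum_Zd(Z,Y)=k .
\end{equation}
\end{definition}

Initially each $X\in M^*$ is a pool with frame $\{X\}$ holding the players of $X$. To \emph{merge} two parts through a set of cost at most $t$ that meets both frames, we unite the frames and add that set. We also unite their players and add up their debts, keeping one port and connector per creditor.

Suppose a cluster $Z$ holds a group $S$. A \emph{reduction} of $Z$ by $S$ consists of one or two clusters that share out the other players of $Z$ and its debts, each debt keeping its port and connector. These clusters must meet the requirements above and have total weight at most
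\[
\psi(Z)-\delta(S)/3+2t .
\]
Whenever one of the following rules applies, we stop the clock and execute the first that does.

\begin{description}
\item[Force.] If some group of free players costs at most $t$, form a cheapest one, $S$. Merge through $S$ all clusters that held members of $S$. If there are none, create a cluster with frame $\{\{s\}\}$ for some $s\in S$. For each member of $S$ held by a pool, the resulting cluster owes that pool one more unit. A new debt has connector $S$, and its port is a member of $S$ covered by the cluster.
\item[Convert.] If the seed of a pool costs at most $t$, turn the pool into a cluster. Merge it with all its debtors through their connectors, and cancel the debts owed to it.
\item[Pivot.] If the bipartite graph of positive debts has a cycle, alternately raise and lower the debts along it by equal amounts until one vanishes.
\item[Thin.] If a cluster $Z$ has a reduction by a group $S$ with $\delta(S)\le\alpha t$, form $S$. If $\delta(S)\ge108t$, replace $Z$ by the reduction. Otherwise keep its frame and debts.
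\item[Park.] Suppose a cluster $Z$ has at most one creditor, $a(Z)<k$ and $d(Z)<k$, so that $a(Z)=d(Z)$. If $d(Z)=0$, delete $Z$. Otherwise merge it into its creditor through the connector and cancel the debt. The result is a pool.
\end{description}

Each rule preserves~\eqref{eq:inv} and the other requirements on a state. Force and Thin are executed at most $n$ times in total. The other rules decrease $2\cdot\#\text{pools}+\#\text{clusters}+\#\text{positive debts}$, so there are finitely many steps. In a fixed state, the applicability of a rule is a closed condition on $t$, so the time of the next step is well defined.

\begin{lemma}\label{lem:gstable}
If all players are placed, the resulting partition is $\alpha$-stable.
\end{lemma}
\begin{proof}
Let $S$ be a group, and consider the first step that places a member of $S$, say at time $t$. If $\delta(S)\le t$, that step is Force and forms a group of cost at most $\delta(S)$. Otherwise it forms a group of cost at most $\alpha t<\alpha\delta(S)$.
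\end{proof}

\subsection{Counting the Free Players}

Consider the state after all steps at time $t$. It has $N(t)$ pools, and its positive debts form a forest. Let $k\,m(t)$ be the number of free players in it, and let $\Psi(t)$ be the total weight of its clusters.

\begin{lemma}\label{lem:count}
In this state, at most $2N(t)$ clusters have weight at most $\alpha t$. Moreover,
\[
m(2t)=O\big(N(t)+\Psi(t)/(\alpha t)\big).
\]
\end{lemma}
\begin{proof}
Fix a cluster of weight $\psi$ with $q$ creditors. We represent it by a rooted tree whose nodes are labelled by sets. Take a spanning tree of the intersection graph of the frame. For every held player and for the port of every debt, attach a leaf, labelled by that singleton, to a set containing the point. Root the tree at one of the port leaves, or at an extra singleton leaf if $q=0$. Finally, replace each node with more than two children by a chain of copies, so that the tree is binary.

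Give the topmost copy of each frame set $X$ the value $\nu=\delta(X)$, and give all other nodes $\nu=0$. The values sum to $\psi$. If $R$ is a connected set of nodes with top node $y$, then its labels form a frame of weight at most
\begin{equation}\label{eq:net}
\nu(R\setminus\{y\})+t,
\end{equation}
and of weight at most $\nu(R)$ if $y$ is the root. A \emph{branch} is a non-root node together with all its descendants.

\smallskip\noindent
\emph{Claim A. If a branch has no port and at least $k$ players, there is a reduction by a group of its players.}

Take a lowest node of the branch with at least $k$ players below it. It has two child branches $B_1,B_2$, each with fewer than $k$ players, where $\nu(B_1)\ge\nu(B_2)$. Let $S$ consist of all players of $B_1$ and enough players of $B_2$. By~\eqref{eq:net}, $\delta(S)\le2\nu(B_1)+t$. Deleting $B_1$ leaves a frame of weight at most $\psi-\nu(B_1)$, which gives a reduction.

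\smallskip
If $\psi\le\alpha t$ and $q\le1$, Claim~A shows that the cluster holds fewer than $k$ players, since Thin does not apply. Since Park does not apply either, the cluster owes $k$ units to one pool. Each pool has at most one such debtor. Also, as the debts form a forest, at most $N(t)$ clusters have $q\ge2$. This proves the first assertion.

For the second, process the tree bottom-up. Mark a node, and discard its remaining subtree, whenever that subtree has value greater than $\alpha t/2$. This marks at most $2\psi/(\alpha t)$ nodes. Also mark the root and the ports. Then close the set of marks under lowest common ancestors, which at most doubles its size.

Call the components of the unmarked nodes in the original tree \emph{regions}. There are at most $4(2\psi/(\alpha t)+q+1)$ of them, and they contain all the player leaves. Each region has value at most $\alpha t/2$, so its players together cost at most $\alpha t/2+t$. By the closure, at most one marked node has its parent in a given region.

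\smallskip\noindent
\emph{Claim B. If a region $R$ has at least $2k$ players, there is a reduction by a group of its players.}

If no marked node has its parent in $R$, Claim~A applies. Otherwise let $z$ be that node, and let $y_1,y_2,\dots$ be the path from its parent to the top of $R$. Let $L_i\subseteq R$ be the branch, possibly empty, at the other child of $y_i$. By Claim~A we may assume that each $L_i$ has fewer than $k$ players.

List the players of $L_1,L_2,\dots$ in this order. Let $e$ be the number of players in the branch of $z$, minus the debts whose ports lie in that branch. Skip the first $(-e)\bmod k$ players of the list, and let $S_0$ be the next $k$. Suppose that $S_0$ starts in $L_i$ and ends in $L_j$; then $i<j$. Let $D$ consist of $y_{i+1},\dots,y_{j-1}$ and $L_{i+1},\dots,L_{j-1}$, and put
\[
\mu=\max\{\nu(L_i),\nu(D),\nu(L_j)\}.
\]
By~\eqref{eq:net}, any group $S$ drawn from $L_i,\dots,L_j$ costs at most $3\mu+2t$.

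If $\mu=\nu(L_i)$, let $S$ consist of all players of $L_i$ and enough others from $S_0$, and delete $L_i$. The case $\mu=\nu(L_j)$ is symmetric. If $\mu=\nu(D)$, take $S=S_0$, delete $D$, and separate $y_i$ from $y_j$. By the choice of $S_0$, the lower tree satisfies the congruence in~\eqref{eq:inv}, and hence so does the upper tree. In all cases the remaining weight is at most $\psi-\mu+t\le\psi-\delta(S)/3+2t$. This proves Claim~B.

\smallskip
If $\alpha\ge2$, the players of a region cost at most $\alpha t$. Since Thin does not apply, there are fewer than $2k$ of them. If $\alpha<2$, they cost less than $2t$, so Force leaves fewer than $k$ of them free at time $2t$. Each pool holds at most $k$ players. In either case,
\[
m(2t)\le N(t)+8\sum_{\text{clusters}}\big(2\psi/(\alpha t)+q+1\big).
\]
There are at most $\Psi(t)/(\alpha t)+2N(t)$ clusters. As the debts form a forest, $\sum q$ is at most the number of parts. The second assertion follows.
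\end{proof}

\subsection{Cost Analysis}

The potential $\sum\psi^\gamma$ would give the right exponent, but it grows too much when a cluster splits. We therefore keep its curvature only near the current scale. Let $\ell_y(z)=(1-\gamma)y^\gamma+\gamma y^{\gamma-1}z$ be the tangent to $z^\gamma$ at $y$. Define
\[
\kappa=\gamma(\alpha t)^{\gamma-1},\qquad\kappa'=3^{\gamma-1}\kappa,\qquad\omega=\kappa t,
\]
\[
\varphi_t(z)=\min_{\alpha t\le y\le3\alpha t}\ell_y(z),\qquad
f_t(z)=\varphi_t(z)+\kappa\max\{0,\,t-z/\alpha\}.
\]
As $t$ grows, $\kappa$ decreases and $\omega$ increases. Since $3^\gamma\ge\lambda^\gamma=2$, we have $2\kappa/3\le\kappa'\le\kappa$. The function $\varphi_t$ is concave, with slopes in $[\kappa',\kappa]$. It equals $z^\gamma$ on $[\alpha t,3\alpha t]$ and is linear on either side.

\begin{lemma}\label{lem:f}
The function $f_t$ is nondecreasing and has the following properties.
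\begin{enumerate}
\item[(a)] $\max\{z^\gamma,\kappa'z\}\le f_t(z)\le\kappa'z+4\omega$, and $f_t(0)\le2\omega$.
\item[(b)] $f_t(z+z'+t)\le f_t(z)+f_t(z')$.
\item[(c)] For fixed $z$, $f_t(z)$ is nonincreasing in $t$ while $\alpha t\le z$. Afterwards it grows at most twice as fast as $\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $(1-\gamma)(\alpha t)^\gamma=\alpha(\beta-1)\omega\le\omega$ by~\eqref{eq:const}. Thus $\varphi_t(z)\le\ell_{3\alpha t}(z)\le\kappa'z+3\omega$. For $z\le\alpha t$,
\[
f_t(z)=\big(1+\alpha(\beta-1)\big)\omega+(1-1/\alpha)\kappa z .
\]
Also, $\ell_y(z)$ decreases as $y$ rises towards $z$. These facts give monotonicity, (a) and (c).

For (b), let $z\le z'$. By concavity, $\varphi_t(z+z'+t)-\varphi_t(z)-\varphi_t(z')$ is nonincreasing in both variables. It vanishes at $z=z'=\alpha t$, because $\lambda^\gamma=2$ and $\lambda\le3$. This settles the case $z\ge\alpha t$.

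If $z<\alpha t$, then $\varphi_t(\lambda z)\le\ell_{\lambda\alpha t}(\lambda z)=2\ell_{\alpha t}(z)=2\varphi_t(z)$. Arguing as in~\eqref{eq:concave}, we get
\[
\varphi_t(z+z'+t)\le\varphi_t(z+z'+z/\alpha)+\kappa(t-z/\alpha)\le\varphi_t(z')+f_t(z).
\]
Since $f_t-\varphi_t$ is nonincreasing, (b) follows.
\end{proof}

Our potential is
\[
P=\sum_{\text{parts }Z}f_t(\psi(Z))+2\omega\Big(\#\text{pools}-\sum_{\text{clusters }Z}\lfloor d(Z)/k\rfloor\Big).
\]
The second term, which we call the \emph{reserve}, is nonnegative by~\eqref{eq:inv}.

\begin{lemma}\label{lem:potential}
No rule increases $P$. Forming a group $S$ with $\delta(S)\ge108t$ decreases $P$ by at least $\kappa\delta(S)/9$. The initial value of $P$ plus its total growth between steps is at most $15n$.
\end{lemma}
\begin{proof}
A merge does not increase the first term, by Lemma~\ref{lem:f}(b). Adding up or raising debts does not increase the reserve. If Force creates a cluster, that cluster owes $k$ units, so the reserve falls by $2\omega\ge f_t(0)$. Convert removes a pool and, after merging, cancels at most $k$ units of one cluster's debt. Pivot preserves every $d(Z)$, and Park cancels the debt of a cluster with $\lfloor d(Z)/k\rfloor=0$. So none of these rules increases $P$.

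Thin changes $P$ only if $\delta(S)\ge108t$. The reserve then rises by at most $2\omega$. By Lemma~\ref{lem:f}(a), $P$ falls by at least
\[
\kappa'\big(\delta(S)/3-2t\big)-8\omega-2\omega\ \ge\ \tfrac29\kappa\delta(S)-12\kappa t\ \ge\ \tfrac19\kappa\delta(S).
\]

At time $t_0$ we have $\kappa,\omega\le1$, so initially $P\le n+4n+2n=7n$. Between steps, at most $3N(t)$ parts have weight below $\alpha t$, by Lemma~\ref{lem:count}. With Lemma~\ref{lem:f}(c) and the reserve, this gives $dP\le8N(t)\,d\omega$. Since $\omega(t)\le t^\gamma$, the total growth is at most $8\sum_{X\in M^*}\delta(X)^\gamma$. This is at most $8n$ by concavity.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:groups}]
Let $T=(15n)^\beta$. Since $P\le15n$ and $f_t(z)\ge z^\gamma$, every part always has weight at most $T$. Also $N(T)=0$, because $T\ge n$. By Lemma~\ref{lem:count}, no part survives time $T$. So all players are placed, and the partition is $\alpha$-stable by Lemma~\ref{lem:gstable}.

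Let $t_S$ be the time at which group $S$ is formed. By~\eqref{eq:const}, $(\alpha T)^{1-\gamma}=O(n^{\beta-1})$. By Lemma~\ref{lem:potential}, the groups with $\delta(S)\ge108t_S$ have total cost at most
\[
9\cdot15n/\kappa(T)=135\beta n(\alpha T)^{1-\gamma}=O(n^\beta).
\]
The other groups cost at most $108\sum_St_S$. Lemma~\ref{lem:f}(a) gives $\Psi(t)\le15n/\kappa'$, so Lemma~\ref{lem:count} gives $m(2t)=O(N(t)+n(\alpha t)^{-\gamma})$. As $m(t)$ is the number of groups formed after time $t$,
\[
\sum_St_S\le2t_0n+2\int_{t_0}^Tm(2t)\,dt
=O\Big(n+\frac{n(\alpha T)^{1-\gamma}}{\alpha(1-\gamma)}\Big)=O(n^\beta),
\]
again by~\eqref{eq:const}. The ratio to $c(M^*)=n$ is $O(n^{\beta-1})$, and $\beta-1=\log(1+1/(2\alpha))$.
\end{proof}

\subsection{Lower Bound}

Take $H_\tau(n)$ with $\tau<1/\alpha$. Put one player at the left end of each interval and $k-1$ players at its right end, and let $\delta$ be the diameter. The optimum is at most $1/\eta_\tau(n)$.

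There are $k$ players at the two ends of each gap, and in an $\alpha$-stable partition they form a group. Otherwise, as in Section~\ref{sec:lower}, take a shortest gap where this fails, of length $\tau a$. Each of its $k$ players pays at least $a>\alpha\tau a$, a contradiction. The remaining players, at $0$ and $1$, form the last group. The cost is $2-1/\eta_\tau(n)$, and letting $\tau\to1/\alpha$ completes the proof of Theorem~\ref{thm:groups}.

The exact formula of Theorem~\ref{thm:pos} does not extend to $k=3$. On a star with three unit edges, put three players at the centre and two at each tip, and use the diameter. The optimum is at most $3$. For every $\alpha$, stability forces the central players together, and the other two groups then cost $4$ in total. So the PoS stays at least $4/3$, whereas $2\eta_{1/\alpha}(3)-1\to1$ as $\alpha\to\infty$.

\end{document}
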